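\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}
\DeclareMathOperator{\prop}{prop}
\title{On Neighborly Simplices and the Holes of a Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(S_d\) be the largest number of \(d\)-dimensional simplices in \(\mathbb{R}^d\) any two of which meet in a \((d-1)\)-dimensional set. Kisielewicz proved that \(2^{d+1}-S_d\to\infty\). We give a short, self-contained proof of this theorem and of its version for codes \(V\subset\{0,1,*\}^n\). It consists in counting, in two ways, the edges of the cube \(\{0,1\}^n\) with exactly one end covered by the code, and it yields \(2^{d+1}-S_d\ge 2^d/(d+1)\). A result on the location of the uncovered points is also proved.
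\end{abstract}

\section{Introduction}

We consider words \(v=v_1\ldots v_n\) with letters from \(A=\{0,1,*\}\), and we write \([n]=\{1,\ldots,n\}\) and \(\prop(v)=\{i\in[n]:v_i\ne *\}\). Our terminology is that of \cite{K}. Words \(u,v\) are \emph{dichotomous at \(i\)} when \(\{u_i,v_i\}=\{0,1\}\). A set \(V\subset A^n\) is a \emph{code} when any two of its words are dichotomous at one position at least, and a \emph{neighborly code} when this position is always unique. If all sets \(\prop(v)\), \(v\in V\), have \(d\ge1\) elements, we speak of a \emph{\(d\)-code}. Two words \(u,v\) of a neighborly code form a \emph{twin pair} when they agree everywhere except at the position where they are dichotomous, or equivalently, when \(\prop(u)=\prop(v)\). The largest size of a neighborly \(d\)-code without twin pairs, over all lengths \(n\), is denoted by \(M_d\).

A family of \(d\)-dimensional simplices in \(\mathbb{R}^d\) is \emph{neighborly} when any two of its members have a \((d-1)\)-dimensional intersection, and \(S_d\) stands for the largest size of such a family. The study of \(S_d\) began with Bagemihl \cite{Bag} and Baston \cite{Bas}. Zaks proved that \(S_d\ge2^d\) \cite{Z1} and that \(S_3=8\) \cite{Z2}. The bound \(S_d\le2^{d+1}\) of Perles \cite{P} was lowered by one in \cite{AZ} and by two in \cite{KP1,KP2}. Kisielewicz \cite{K} then showed that the difference \(2^{d+1}-S_d\) tends to infinity. The purpose of this note is to give a simple proof of his theorem, in the following explicit form.

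\paragraph{Theorem 1.}
For every \(d\ge1\) we have \(2^{d+1}-S_d\ge 2^d/(d+1)\). In particular,
\[
\lim_{d\to\infty}(2^{d+1}-S_d)=\infty .
\]

We first recall how simplices are turned into words; the construction goes back to \cite{Bas} (see also \cite{GKP,K}). Take a finite neighborly family in \(\mathbb{R}^d\). List the distinct hyperplanes spanned by the facets of its members as \(H_1,\ldots,H_n\), and call the closed half-spaces bounded by \(H_i\) the sides \(0\) and \(1\) of \(H_i\). The word of a simplex \(\sigma\) has the letter \(a\in\{0,1\}\) at position \(i\) if \(\sigma\) has a facet in \(H_i\) and lies on the side \(a\). All its other letters are stars, so exactly \(d+1\) letters are not.

Two members \(\sigma,\tau\) have disjoint interiors, and hence some hyperplane separates them. Any such hyperplane contains the \((d-1)\)-dimensional set \(\sigma\cap\tau\). It is therefore unique, and it contains a facet of each simplex. Thus the two words are dichotomous at exactly one position. If they were a twin pair, then \(\sigma\cup\tau\) would be the intersection of the \(d\) half-spaces given by their common letters, which is an unbounded cone. So the words form a neighborly \((d+1)\)-code without twin pairs, and
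\begin{equation}\label{eq:SM}
S_d\le M_{d+1}.
\end{equation}
This reduces Theorem 1 to a statement on codes, whose second part is again due to Kisielewicz \cite[Theorem 2]{K}.

\paragraph{Theorem 2.}
For every \(d\ge1\) we have \(2^d-M_d\ge 2^{d-1}/d\). In particular,
\[
\lim_{d\to\infty}(2^{d}-M_d)=\infty .
\]

It is convenient to view a word \(v\in A^n\) as the \emph{box}
\[
\breve v=\{x\in\{0,1\}^n: x_i=v_i \text{ for all } i\in\prop(v)\},
\]
and to say that \(v\) \emph{covers} the points of \(\breve v\). A point of \(\{0,1\}^n\) covered by no word of a code \(V\) is a \emph{hole} of \(V\). The boxes of a \(d\)-code are pairwise disjoint and have \(2^{n-d}\) points each. Hence
\begin{equation}\label{eq:holes}
\text{a \(d\)-code \(V\subset A^n\) has exactly \((2^d-|V|)\,2^{n-d}\) holes.}
\end{equation}
Perles's bound expresses the fact that this number is nonnegative. We have to show that it is large.

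The proof in \cite{K} starts from a minimal counterexample, brings it to a standard form, applies a process called inflation, and excludes three possible outcomes; it also relies on the bound \(M_d\le2^d-2\) of \cite{KP1,KP2}. Recently Grytczuk, Kisielewicz and Przes{\l}awski \cite{GKP} disproved the conjecture \(S_d=2^d\) for \(d\ge4\) and showed that \(M_d<\frac{35}{46}2^d\). Their upper bound also implies both limits, and it is stronger than ours for large \(d\). Its proof \cite[Section 6]{GKP} aims at a constant close to the conjectured \(3/4\), and ends in a weighted combination of several auxiliary inequalities. We claim no new bound, only a simpler proof. It is a single double count, with no induction and no case analysis: a neighborly code uses many positions, each of them gives many edges of the cube leading from a box to a hole, and each hole lies on few such edges.

The ingredients have the following origins. Lemma 1 is the Graham--Pollak theorem \cite{GP} with Tverberg's proof \cite{Tv}; that theorem was already applied to neighborly tetrahedra by Zaks \cite{Z2}. The parity argument in Lemma 2 is a counting form of an observation from \cite{KP2}, namely that the indicator function of the covered set has Fourier coefficient \(\pm2^{-d}\) at each set \(\prop(v)\). Estimates like Lemma 3 are known in query complexity (compare \cite{BHT}). The double count is modeled on the way Nisan and Szegedy \cite{NS} bound the number of variables of a Boolean function of given degree. Everything we use is proved below.

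\section{The Length of Neighborly Codes}

This section shows that a large neighborly code must have long words.

\paragraph{Lemma 1.}
If \(V\subset A^n\) is a neighborly code, then \(|V|\le n+1\).

\paragraph{Proof.}
If \(|V|>n+1\), then the \(n+1\) equations \(\sum_{v\in V}c_v=0\) and \(\sum_{v:\,v_i=0}c_v=0\), \(i\in[n]\), have a nonzero real solution \((c_v)_{v\in V}\). Each pair of words is dichotomous at exactly one position, so
\[
0=\Bigl(\sum_{v\in V}c_v\Bigr)^2
=\sum_{v\in V}c_v^2+2\sum_{i=1}^n\Bigl(\sum_{v:\,v_i=0}c_v\Bigr)\Bigl(\sum_{v:\,v_i=1}c_v\Bigr)
=\sum_{v\in V}c_v^2>0,
\]
which is absurd. \(\square\)

\section{The Boundary of a Code}

An \emph{edge in direction \(i\)} is a pair of points of \(\{0,1\}^n\) which differ only at position \(i\). It is a \emph{boundary edge} of a code if one of its ends is covered and the other is a hole. We estimate the number of boundary edges from below and from above.

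\paragraph{Lemma 2.}
Let \(V\subset A^n\) be a neighborly \(d\)-code without twin pairs, let \(v\in V\) and \(i\in\prop(v)\). Then \(V\) has at least \(2^{n-d}\) boundary edges in direction \(i\).

\paragraph{Proof.}
Fixing the coordinates outside \(\prop(v)\) in all possible ways, we split \(\{0,1\}^n\) into \(2^{n-d}\) faces. Let \(F\) be one of them. The word \(v\) covers exactly one point of \(F\). Any other word \(u\in V\) has a star at some \(j\in\prop(v)\), because \(\prop(u)\) and \(\prop(v)\) are different sets of the same size. Changing the \(j\)-th coordinate pairs off the points of \(F\) covered by \(u\). Hence the total number of covered points in \(F\) is odd. But \(F\) is a disjoint union of edges in direction \(i\), so one of these edges has exactly one covered end. \(\square\)

\paragraph{Lemma 3.}
A hole of a \(d\)-code lies on at most \(2d-1\) boundary edges.

\paragraph{Proof.}
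After exchanging \(0\) and \(1\) at suitable positions, the hole is \(0\ldots0\). Let \(I\) be the set of directions of the boundary edges containing it. For \(i\in I\), let \(u^i\) be the word covering the other end of the edge in direction \(i\). As \(u^i\) does not cover the hole, it has a \(1\) at position \(i\), and its remaining letters are \(d-1\) zeros and some stars. For distinct \(i,j\in I\) the words \(u^i,u^j\) are distinct, hence dichotomous, and so \(u^i_j=0\) or \(u^j_i=0\). Counting the zeros of these words, we get \(\binom{|I|}{2}\le(d-1)|I|\), that is, \(|I|\le2d-1\). \(\square\)

\paragraph{Example 1.}
The neighborly \(2\)-code \(\{00*,\,1{*}0,\,{*}11\}\) has the holes \(010\) and \(101\). There are two boundary edges in each direction and three at each hole, so equality holds in Lemmas 2 and 3.

\section{A Proof of Theorem 2}

It remains to compare the two estimates.

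\paragraph{Proof of Theorem 2.}
Take a neighborly \(d\)-code \(V\subset A^n\) without twin pairs such that \(|V|=M_d\), and put \(\Delta=2^d-M_d\). Deleting the positions at which all words have stars, we may assume that every \(i\in[n]\) belongs to some \(\prop(v)\). By Lemma 2, Lemma 3 and \eqref{eq:holes}, the number \(B\) of boundary edges satisfies
\[
n\,2^{n-d}\le B\le(2d-1)\,\Delta\,2^{n-d}.
\]
Together with Lemma 1 this gives
\begin{equation}\label{eq:main}
2^d-\Delta-1\le n\le(2d-1)\Delta .
\end{equation}
Thus \(2d\Delta\ge2^d-1\). The left-hand side is even, so \(2d\Delta\ge2^d\). \(\square\)

\paragraph{Proof of Theorem 1.}
By \eqref{eq:SM} and Theorem 2, \(2^{d+1}-S_d\ge2^{d+1}-M_{d+1}\ge2^d/(d+1)\). \(\square\)

\section{A Result on the Location of Holes}

The proofs of both theorems are now complete. We add an independent observation. Each face \(F\) in the proof of Lemma 2 contains a hole, and it turns out that one can always be found close to \(\breve v\).

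\paragraph{Proposition 1.}
Let \(V\) be a neighborly \(d\)-code without twin pairs, let \(v\in V\) and \(x\in\breve v\). Then some hole differs from \(x\) in at most three positions, all of them in \(\prop(v)\).

\paragraph{Proof.}
We may assume that \(x=0\ldots0\). Put \(P=\prop(v)\); then every word of \(V\setminus\{v\}\) has exactly one \(1\) on \(P\). For a nonempty set \(T\subset P\), let \(e_T\) be the point with ones exactly on \(T\). If some \(e_{\{i\}}\), \(i\in P\), is a hole, we are done. Otherwise each \(e_{\{i\}}\) is covered by a word \(u^i\) whose only \(1\) is at position \(i\). These words are pairwise dichotomous, so for \(i,j\in P\),
\begin{equation}\label{eq:star}
u^i_j=*\quad\text{implies}\quad u^j_i=0 .
\end{equation}
A word covering \(e_T\) has a single \(1\), at some \(i\in T\). It then covers \(e_{\{i\}}\) too, and so it equals \(u^i\).

Choose \(i\in P\) for which \(u^i\) has the fewest stars on \(P\). As \(\prop(u^i)\ne P\), there is \(j\in P\) with \(u^i_j=*\). The word \(u^j\) has at least as many stars on \(P\) as \(u^i\), but none at \(j\). Hence there is \(k\in P\) with \(u^j_k=*\) and \(u^i_k\ne*\). By \eqref{eq:star}, \(u^j_i=0\) and \(u^k_j=0\). In particular \(k\ne i\), and so \(u^i_k=0\). Thus none of \(u^i,u^j,u^k\) covers \(e_{\{i,j,k\}}\), and this point is a hole. \(\square\)

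\paragraph{Remarks.}
The number three cannot be lowered: take \(V=\{000*,\,10{*}0,\,{*}100,\,0{*}10\}\) and \(x=0000\).

Proposition 1 gives another proof that \(2^d-M_d\to\infty\), with a weaker rate but with no linear algebra. Distinct points of \(\breve v\) differ outside \(\prop(v)\), so at least \(2^{n-d}\) holes lie within Hamming distance three of each box. Now let \(d\ge2\), fix a hole, and change each of its coordinates independently with probability \(1/d\) (this is the weighting in Tuza's inequality \cite{Tu}). The resulting point falls into a given box at distance \(r\le3\) with probability \(d^{-r}(1-1/d)^{d-r}\ge1/(4d^3)\). The boxes are disjoint, so at most \(4d^3\) of them lie within distance three of the hole. By \eqref{eq:holes} we get \(|V|\le4d^3(2^d-|V|)\), whence \(2^d-M_d\ge2^d/(4d^3+1)\).

Finally, the second inequality in \eqref{eq:main} holds, with the same proof, for every \(d\)-code whose sets \(\prop(v)\) are distinct and cover \([n]\), with \(\Delta=2^d-|V|\). Such codes arise from the nearly neighborly simplices of \cite{KP2}. Lemma 1 fails for them, so our argument does not decide the question, raised there, whether the corresponding difference tends to infinity.

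\end{document}
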